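# STABILITY OF THE $\lambda\Phi^4$ KINK UNDER PERTURBATIONS OF ARBITRARILY LARGE ENERGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known stability theorems for the $\lambda\Phi^4$ kink require a perturbation of small energy. We prove that, for localized perturbations, smallness in $L^4$ is enough. The energy may be arbitrarily large, and the field still stays close to a kink for all time, in the energy norm, inside the light cone. This covers sharp Gaussian perturbations of any amplitude. A sharp Gaussian of small amplitude never creates a kink anti-kink pair, whatever its energy. On the other hand, kicks that are arbitrarily small in our norm can create any number of permanent pairs close to the light cone.

**keywords:** kink, orbital stability, large perturbations, pair creation, lambda phi 4.

## 1 Basic information

The $\lambda\Phi^4$ model is a basic non-integrable field theory with a topological soliton. Henry, Perez and Wreszinski showed that a solution starting near the kink in $H^1\times L^2$ stays near its translates [2]. Kowalczyk, Martel and Muñoz proved asymptotic stability under small odd perturbations [3], and Delort and Masmoudi obtained long-time dispersive estimates [4]. For related potentials, asymptotic stability holds without symmetry, see [5] and the recent work [6]. All these theorems assume that the perturbation is small in the energy norm or in a stronger norm.

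Large perturbations have been studied numerically. Piragua and Letelier added a Gaussian to the kink and found radiation, oscillons, kink anti-kink pairs and, for very sharp profiles, shock-like fronts [1]. They saw pairs only above four times the kink energy. Pair creation also appears in the simulations [7, 8]. Rigorous kink anti-kink solutions have been constructed from prescribed behavior at infinite time, see [9].

Our aim is a stability theorem, valid for all time, with no restriction on the energy. We show that only the potential energy of a localized displacement has to be small. Its gradient energy may be arbitrary. To our knowledge, no such theorem was available for this kink.

## 2 The model

The Lagrangian density is $\frac12\partial_\mu\phi\,\partial^\mu\phi-U(\phi)$, with $U=\frac14(\phi^2-1)^2$. The equation of motion is

$$\Box\phi=\phi_{tt}-\phi_{xx}=-U'(\phi)=\phi-\phi^3. \tag{1}$$

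The kink is $H(x)=\tanh(x/\sqrt2)$. Its energy is $M=\int H'^2=2\sqrt2/3<1$, and we write $H_X=H(\cdot-X)$. We take

$$\phi(0)=H+u_0,\qquad \phi_t(0)=u_1,\qquad (u_0,u_1)\in H^1\times L^2 .$$

The solution is global and depends continuously on the data on bounded time intervals. The perturbation used in [1] is

$$u_0=Ae^{-b(x-x_0)^2},\qquad u_1=0. \tag{2}$$

For $R>0$ we measure a perturbation by

$$\|(u_0,u_1)\|_R=\|u_0\|_{L^2}+\|u_0\|_{L^4}+\inf_{g'=u_1}\|g\|_{L^4(-R-1,R+1)}+\|u_1+\operatorname{sgn}(x)\,u_0'\|_{L^2(|x|>R)} .$$

No derivative of $u_0$ is measured in $[-R,R]$. Outside this interval, only the derivative of the incoming wave is measured. For a displacement supported in $[-R,R]$, the norm is equivalent to $\|u_0\|_{L^4}$.

## 3 The method and results

We replace the energy by the *incoming* energy, which does not count the gradient of an outgoing wave. We show that it almost decreases along suitably chosen cuts of space-time. This gives the following results.

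**Theorem 1.** *Let $R>0$, $0<v<1$, $\theta=1/264$ and $J_t=\{|x|<v(t-R)\}$. There are $\delta_0,C>0$, depending only on $R$ and $v$, with the following property. If $\delta=\|(u_0,u_1)\|_R<\delta_0$, there is a function $X(t)$ with $|X(t)|\le C\delta^\theta t$ such that, for all $t\ge0$,*

$$\|\phi(t)-H_{X(t)}\|_{H^1(J_t)}+\|\phi_t(t)\|_{L^2(J_t)}+\|\phi(t)^2-H_{X(t)}^2\|_{L^2(\mathbb R)}\le C\delta^\theta .$$

**Theorem 2.** *Consider the Gaussians (2) with $|x_0|\le R$.*

*(i) If $P=(A^2+A^4)/\sqrt b$ is small enough, Theorem 1 applies, with $R+1$ in place of $R$ and $\delta\le CP^{1/4}$. In particular it applies to any amplitude once $b$ is large.*

*(ii) For every $\varepsilon>0$ there is $A_0(\varepsilon,R)>0$ such that, for all $|A|\le A_0$, $b\ge1$ and $t\ge0$,*

$$\inf_X\|\phi(t)-H_X\|_{L^\infty(\mathbb R)}\le\varepsilon .$$

For fixed $A\neq0$ the extra energy of (2) is asymptotic to $A^2\sqrt{\pi b/8}$ as $b\to\infty$. It is therefore unbounded in both statements.

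**Theorem 3.** *Let $n\ge1$ and $0<\varepsilon<\frac12$. There are $g\in C_c^\infty(-\varepsilon,\varepsilon)$ with $\|g\|_{L^4}\le\varepsilon$, and velocities $\frac12<v_{2n-1}<\dots<v_1<1$, such that the solution with $\phi(0)=H$ and $\phi_t(0)=g'$ satisfies, for all large $t$,*

$$|\phi(t,\pm t/2)\mp1|\le\varepsilon,\qquad |\phi(t,v_jt)-(-1)^j|\le\varepsilon\quad(1\le j\le 2n-1).$$

*Thus $\phi(t,\cdot)$ changes sign at least $2n+1$ times, and $n$ pairs have been created permanently.*

**Theorem 4.** *If $L^4$ is replaced by $L^p$, $2\le p<3$, in the definition of $\|\cdot\|_R$, then Theorem 1 fails for some $R$. It fails already for Gaussians with $b$ proportional to $A^6$.*

Several ingredients have earlier sources. Fluxes along light rays were used for defocusing waves in [10, 11]. Almost monotone localized momenta go back to Martel, Merle and Tsai [12]. Choosing the cut by an extremal principle resembles Graf's construction in $N$-body scattering [13], and our penalized minimum is the inf-convolution of [14]. Theorem 3 is suggested by the free passage of ultrarelativistic kinks [15]. Theorem 4 uses the high-to-low frequency mechanism of [16].

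It is enough to treat Schwartz data. Indeed, $\|\cdot\|_R$ is continuous on $H^1\times L^2$, and at each fixed $t$ the centers $X(t)$ stay bounded along an approximating sequence.

### The incoming energy

Put $e=\frac12(\phi_t^2+\phi_x^2)+U$ and $e_\pm=\frac12(\phi_t\pm\phi_x)^2+U$, and define

$$\alpha(t,x)=\int_x^\infty e_+\,dy,\qquad \beta(t,x)=\int_{-\infty}^x e_-\,dy .$$

Equation (1) gives $(\partial_t\mp\partial_x)e_\pm=\mp2\partial_xU$. Hence $\alpha_t-\alpha_x=\beta_t+\beta_x=2U$, that is,

$$\begin{aligned}\alpha(t,x)&=\alpha(0,x+t)+2\int_0^tU(\phi(s,x+t-s))\,ds,\\ \beta(t,x)&=\beta(0,x-t)+2\int_0^tU(\phi(s,x-t+s))\,ds .\end{aligned}\tag{3}$$

It also follows that there is a function $V$ with $V_t+V_x=\alpha$ and $V_t-V_x=\beta$. It satisfies

$$V_{xx}=-e,\qquad V_{tx}=-\phi_t\phi_x,\qquad V_{tt}=2U-e,\qquad V_t\ge|V_x| . \tag{4}$$

In the coordinates $\xi=t-x$, $\zeta=t+x$, these relations read

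$$V_{\xi\xi}=-\phi_\xi^2,\qquad V_{\zeta\zeta}=-\phi_\zeta^2,\qquad V_{\xi\zeta}=U/2,\qquad V_\xi,V_\zeta\ge0 .$$

So they are invariant under translations and under the boosts $(\xi,\zeta)\mapsto(\gamma\xi,\zeta/\gamma)$. A boost changes $(\alpha,\beta)$ into $(\gamma\alpha,\beta/\gamma)$. Lemmas 2 and 3 below use only that (1) and (4) hold in the cone $|x|\le t$.

**Lemma 1.** *If an interval of length at least $1$ carries energy at most $\eta$, with $\eta$ small, then $\phi$ is within $C\sqrt\eta$ of a single vacuum $\pm1$ on it.*

*Proof.* At some point $U\le\eta$. Since $\sqrt{2U}\,|\phi_x|\le e$, the function $\int_0^{\phi}\sqrt{2U}$ varies by at most $\eta$ on the interval. The zeros of $\sqrt{2U}$ are simple, and the claim follows. ∎

### The choice of the cut

A virial estimate across a fixed ray leaves nonlinear errors of order $1/t$, which are not integrable. We let the solution choose a nearby point where its energy density is low.

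**Lemma 2.** *Let $|w|<1$, $\kappa=(1-|w|)/2$, $K>0$ and $D=\partial_t+w\partial_x$. There are $t_*$ and $C$, depending only on $w$ and $K$, such that the following holds. Suppose that $t_0\ge t_*$, $t_1\ge2t_0$, and*

$$|V_x|\le K\qquad\text{for } t_0\le t\le t_1,\quad |x-wt|\le\kappa t .$$

*Then there are points $y(t)$ with $|y(t)-wt|\le2Kt^{10/11}$ and*

$$DV(t_1,y(t_1))\le DV(t_0,y(t_0))+Ct_0^{-1/11}.$$

*Proof.* Let $p(t)=\frac12t^{-10/11}$ and

$$F(t)=\min_{|r|\le\kappa t}\big[V(t,wt+r)+p(t)r^2\big].$$

Fix $t\in[t_0,t_1]$ and a minimizer $r$. Put $y=y(t)=wt+r$ and $\tau=t^{1/11}$. Comparison with $r=0$ gives $|r|\le2K\tau^{10}$. Comparison with $r\pm h$, where $h=6\tau^4$, and $V_{xx}=-e$ give

$$\int(h-|a|)_+\,e(t,y+a)\,da\le h^2\tau^{-10}.$$

So the energy in $|x-y|\le3\tau^4$ is at most $12\tau^{-6}$. By finite speed of propagation and Lemma 1, for $|s-t|\le\tau^4$,

$$\int_{|x-y|\le2\tau^4}e(s,x)\,dx\lesssim\tau^{-6},\qquad \sup_{|x-y|\le2\tau^4}|1-\phi(s,x)^2|\lesssim\tau^{-3}. \tag{5}$$

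Write $U_t,U_x$ for the derivatives of $U(\phi)$. In the region (5) we have $|U_t|+|U_x|\lesssim e$. From (4) and (1),

$$\begin{aligned}-D^2V&=(w\phi_t+\phi_x)^2+(1-w^2)\Big[\tfrac12(\phi_t^2-\phi_x^2)-U\Big],\\ \tfrac12(\phi_t^2-\phi_x^2)-U&=\tfrac14\Box U+(1-\phi^2)\Big[\tfrac34(\phi_t^2-\phi_x^2)-U\Big],\\ \Box U&=DU_t-\partial_x(wU_t+U_x).\end{aligned}\tag{6}$$

Take an even smooth probability density $\rho$, supported in $[-\tau^3,\tau^3]$, with $\rho\lesssim\tau^{-3}$ and $|\rho'|\lesssim\tau^{-6}$. Define

$$k(s)=\int\rho(a)\,V(s,ws+r+a)\,da,\qquad j(s)=\int\rho(a)\,U_t(s,ws+r+a)\,da .$$

In (6), drop the square and integrate the $\partial_x$ term by parts. By (5), for $|s-t|\le\tau^4$,

$$k''\le-\tfrac14(1-w^2)\,j'+C\tau^{-12},\qquad |j|\lesssim\tau^{-9}.$$

Integrating twice gives

$$k(s)\le k(t)+k'(t)(s-t)+C\tau^{-4}.$$

Concavity of $V$ in $x$ gives $k(t)\le V(t,y)$. Since $|\partial_xDV|\le2e$, we also have $k'(t)=DV(t,y)+O(\tau^{-6})$.

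A minimum is at most an average, so $F(s)\le k(s)+p(s)(r^2+\tau^6)$. Moreover

$$p\,\tau^6\lesssim\tau^{-4},\qquad r^2|p'|\lesssim\tau^{-1},\qquad r^2p''\,\tau^8\lesssim\tau^{-4}.$$

With $q(t)=k'(t)+r^2p'(t)$, we conclude that

$$F(s)\le F(t)+q(t)(s-t)+C\tau^{-4}\quad(|s-t|\le\tau^4),\qquad q(t)=DV(t,y(t))+O(\tau^{-1}). \tag{7}$$

Now let $t'\le t_1$ and $\frac14\tau^4\le t'-t\le\tau^4$. Add (7) at $t$, evaluated at $t'$, to (7) at $t'$, evaluated at $t$. This gives

$$q(t')-q(t)\lesssim\frac{\tau^{-4}}{t'-t}\lesssim t^{-12/11}(t'-t).$$

The interval $[t_0,t_1]$ can be divided into such steps, by taking equal increments of $t^{7/11}$ of size between $\frac14$ and $\frac12$. Summing gives $q(t_1)-q(t_0)\lesssim t_0^{-1/11}$, which proves the lemma. ∎

We next use two cuts and remove the assumption on $V_x$. For $\frac12\le w<1$ set

$$\begin{aligned}\Lambda(t,y_-,y_+)&=(V_t+wV_x)(t,y_+)+(V_t-wV_x)(t,y_-)\\&=\alpha(t,y_+)+\beta(t,y_-)+(1-w)\int_{y_-}^{y_+}e\,dx .\end{aligned}$$

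The two expressions agree because $\alpha_x=-e_+$, $\beta_x=e_-$ and $e_++e_-=2e$.

**Lemma 3.** *Let $t_0$ be large, depending only on $w$. Suppose that $V_t(t,0)\le\frac32$ for $0\le t\le2t_0$, and that*

$$\Lambda(t_0,y_-,y_+)\le m\le1-w\qquad\text{whenever } |y_\pm\mp wt_0|\le\kappa t_0 .$$

*Then $V_t(t,0)\le2$ for all $t\ge0$. For every $t\ge2t_0$ there are $y_\pm=\pm wt+O(t^{10/11})$ with*

$$\Lambda(t,y_-,y_+)\le m+Ct_0^{-1/11}.$$

*The constants depend only on $w$.*

*Proof.* Normalize $V(0,0)=0$. Since $V_t\ge|V_x|$, we have $V\ge0$ in the cone. Suppose that $V_t(t,0)\le2$ on $[0,t_1]$, with $t_1\ge2t_0$. For $t\le t_1$, the function $V(t,\cdot)$ is concave and nonnegative on $[-t,t]$. Therefore

$$V(t,x)\le2V(t,0)\le4t,\qquad |V_x(t,x)|\le\frac{4t}{t-|x|}.$$

Lemma 2 applies to the velocities $\pm w$ with $K=4/\kappa$, and gives the bound on $\Lambda$ at time $t_1$. Since $e_\pm\le2e$,

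$$V_t(t_1,0)\le\tfrac12\big[\alpha(t_1,y_+)+\beta(t_1,y_-)\big]+\int_{y_-}^{y_+}e\le\frac{\Lambda}{1-w}\le\frac32 .$$

By continuity, $t_1$ can be taken arbitrarily large. ∎

### The initial stage

Let $u=\phi-H$, let $g'=u_1$, and put $f_\pm=\frac12(u_0\pm g)$. Then $u=z+\omega$, where

$$z=f_+(x+t)+f_-(x-t),\qquad \omega=-\frac12\iint G,\qquad G=U''(H)u+3Hu^2+u^3 . \tag{8}$$

The double integral is over the backward light triangle of $(t,x)$. For the kink itself, $\alpha$ and $\beta$ equal $\alpha_H=\int_x^\infty H'^2$ and $\beta_H=M-\alpha_H$.

**Lemma 4.** *Let $\delta=\|(u_0,u_1)\|_R>0$ be small and $T=\delta^{-1/12}$. For $0\le t\le T$:*

*(a) $|\alpha-\alpha_H|\lesssim\delta^{1/3}$ for $R-t\le x\le2T$, and $|\beta-\beta_H|\lesssim\delta^{1/3}$ for $-2T\le x\le t-R$.*

*(b) On $|x|\le t-R$, we have $\|u\|_{L^\infty}+\|u\|_{H^1}+\|u_t\|_{L^2}\lesssim\delta^{1/3}$.*

*(c) $\|\phi^2-H^2\|_{L^2(\mathbb R)}\lesssim\delta^{1/6}$.*

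*Proof.* Choose $g$ attaining the infimum in the norm. Then $\|f_\pm\|_{L^4(-R-1,R+1)}$, $\|f_+'\|_{L^2(R,\infty)}$ and $\|f_-'\|_{L^2(-\infty,-R)}$ are at most $\delta$. Hence $|f_\pm(x)|\lesssim T^{1/2}\delta$ for $R\le\pm x\le3T$. Using $f_++f_-=u_0$, we get $\|f_\pm\|_{L^4(-3T,3T)}\lesssim T\delta$.

Let $\Delta=\{0\le t\le T,\ |x|\le3T-t\}$. Call a segment in $\Delta$ *good* if it is horizontal, or lies on a line $x+t=c\ge R$, or lies on a line $x-t=c\le-R$. On a good segment, Hölder's inequality gives $\int(|z|+z^4)\lesssim T^2\delta$.

The remainder has zero data and solves

$$\Box\omega+U''(H)\omega=-\Gamma,\qquad \Gamma=U''(H)z+3Hu^2+u^3 .$$

Write $\omega=\omega_0+\omega_1$ with $\omega_0=-\frac12\iint\Gamma$, so that $|\omega_0|\le\|\Gamma\|_{L^1(\Delta)}$ in $\Delta$. Then $\Box\omega_1+U''(H)\omega_1=-U''(H)\omega_0$, and we may cut off this source outside $\Delta$.

The operator $-\partial_x^2+U''(H)$ is nonnegative, because $H'>0$ is in its kernel. Its sine propagator therefore maps $L^2$ to $H^1$ with norm $O(1+t)$. It follows that $\|\omega\|_{L^\infty(\Delta)}\lesssim T^3\|\Gamma\|_{L^1(\Delta)}$. The same holds for the part of $\Delta$ below any given time. As long as the supremum $\mu$ of $|\omega|$ on that part is at most $1$,

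$$\mu\lesssim T^3(T^3\delta+T^2\mu^2)=\delta^{1/2}+\delta^{-5/12}\mu^2 .$$

By continuity, $|\omega|\lesssim\delta^{1/2}$ in $\Delta$. Consequently

$$\int(|u|+u^4)\lesssim\delta^{5/12}\qquad\text{on every good segment.} \tag{9}$$

The definition of the norm gives $|\alpha(0,y)-\alpha_H(y)|\lesssim\delta$ for $y\ge R$. Subtract (3) for $H$ from (3) for $\phi$, and use $|U(\phi)-U(H)|\lesssim|u|+u^4$. With (9), this proves (a) for $\alpha$. The proof for $\beta$ is symmetric.

For $|x|\le t-R$ we have $|u|\lesssim\delta^{1/2}$ and

$$u_t+u_x=2f_+'(x+t)-\int_0^tG(s,x+t-s)\,ds .$$

By (9), this has $L^2$ norm $O(\delta+T^{1/2}\delta^{5/12})$. The same is true of $u_t-u_x$, which proves (b).

For (c), use (9) on $|x|\le2T$. Outside that interval use $\int(\phi^2-1)^2\le4\alpha(t,2T)+4\beta(t,-2T)$, part (a), and the decay of $1-H^2$. ∎

### Proof of Theorem 1

We may assume $v\ge\frac12$ and $\delta>0$. Lemma 4 proves the theorem for $t\le T$, with $X=0$. From now on we measure time from the instant $t=R$. Put $w=(1+v)/2$, $t_0=T/4$ and $\eta=\delta^\theta$.

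By Lemma 4(a), $V_t(t,0)=M/2+O(\delta^{1/3})$ for $0\le t\le2t_0$. Also $\Lambda(t_0,y_-,y_+)\le(1-w)M+C\delta^{1/3}$ for all the $y_\pm$ allowed in Lemma 3. Since $M<1$ and $t_0^{-1/11}\lesssim\eta^2$, that lemma applies. For each $t\ge2t_0$ it gives an interval $I=[y_-,y_+]\supset[-vt,vt]$ with

$$\alpha(t,y_+)+\beta(t,y_-)+(1-w)\Big(\int_Ie-M\Big)\lesssim\eta^2. \tag{10}$$

Consider the condition

$$\phi(t,x)>0\ \text{ on }[t/4,t/2],\qquad \phi(t,x)<0\ \text{ on }[-t/2,-t/4]. \tag{11}$$

It holds at $t=2t_0$ by Lemma 4(b). Suppose that it holds on an interval of times starting there.

By (10), $\int_Ie\le1$. So there are points $x_\pm$ in the two intervals of (11) with $|\phi(t,x_\pm)\mp1|^2\lesssim1/t$. Let $h=\phi_x-(1-\phi^2)/\sqrt2$. Bogomolny's identity gives

$$\int_{x_-}^{x_+}e=\frac12\int_{x_-}^{x_+}(\phi_t^2+h^2)+\frac1{\sqrt2}\Big[\phi-\frac{\phi^3}3\Big]_{x_-}^{x_+}=\frac12\int_{x_-}^{x_+}(\phi_t^2+h^2)+M+O(1/t).$$

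On the rest of $I$ we use $\phi_t^2+h^2\le4e$. Then (10) yields

$$\alpha(t,y_+)+\beta(t,y_-)+\int_I(\phi_t^2+h^2)\lesssim\eta^2. \tag{12}$$

Let $X=X(t)$ be a zero of $\phi(t,\cdot)$ in $[-t/4,t/4]$, and let $\psi=\phi-H_X$. Then $\psi(X)=0$ and

$$\psi_x+\frac{2H_X+\psi}{\sqrt2}\,\psi=h .$$

While $|\psi|\le\frac12$, the coefficient of $\psi$ is bounded. For $|x-X|\ge2$ it has the sign of $x-X$ and modulus at least $\frac12$. Hence

$$|\psi(x)|\lesssim\Big|\int_X^xe^{-|x-y|/2}|h(y)|\,dy\Big|\lesssim\eta .$$

By continuity in $x$ this holds on all of $I$. Young's inequality and the equation for $\psi$ then give

$$\|\phi(t)-H_{X(t)}\|_{H^1(I)}\lesssim\eta. \tag{13}$$

If $|t-t'|\le1$, the bound on $\phi_t$ in (12) shows that $\phi(t)-\phi(t')$ is $O(\eta)$ in $L^2(-t/3,t/3)$. By (13), $|X(t)-X(t')|\lesssim\eta$. Lemma 4(b) gives $|X(2t_0)|\lesssim\eta$, so $|X(t)|\lesssim\eta t$. Now (13) shows that $|\phi|\ge\frac12$ on the two intervals of (11). By continuity in $t$, (11) never fails.

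Estimates (12) and (13) give the required bounds on $I$. Outside $I$,

$$\int(\phi^2-1)^2\le4\alpha(t,y_+)+4\beta(t,y_-)\lesssim\eta^2,$$

and $1-H_X^2$ is exponentially small. ∎

### Close to the light cone

Fix $x_0$, and let $\xi=t-x+x_0$ and $\zeta=t+x-x_0$. For $\gamma\ge1$, the ray $\zeta=\gamma^2\xi$ has velocity $(\gamma^2-1)/(\gamma^2+1)$.

**Lemma 5.** *For $0<\varepsilon<\frac12$ there are $L\ge2$ and $\eta>0$, independent of $\gamma$ and of the solution, with the following property. Let $\sigma=\pm1$, and suppose that*

$$\gamma\alpha+\beta/\gamma\le\eta,\qquad|\phi-\sigma|\le\varepsilon\qquad\text{on}\quad Q_\gamma=\{1\le\gamma\xi\le L,\ 1\le\zeta/\gamma\le L\}.$$

*Then $|\phi-\sigma|\le\varepsilon$ and $\gamma\alpha\le4$ on the whole half-line $\zeta=\gamma^2\xi\ge\gamma$.*

*Proof.* Use the boosted coordinates $t'=\frac12(\gamma\xi+\zeta/\gamma)-1$ and $x'=\frac12(\zeta/\gamma-\gamma\xi)$. The half-line becomes $x'=0$, $t'\ge0$. With $L=1+4t_0$, the set $Q_\gamma$ contains $\{|x'|\le t'\le2t_0\}$.

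Lemma 3 applies with $w=\frac12$ and $m=2\eta$. It gives $\gamma\alpha\le2V_{t'}\le4$ on the half-line. For $t'\ge2t_0$, it bounds the boosted energy of a long interval around $x'=0$ by $4\eta+Ct_0^{-1/11}$. Choose $t_0$ large and $\eta$ small. By Lemma 1, $\phi$ is then within $\varepsilon$ of a vacuum on the half-line. By continuity this vacuum is $\sigma$. ∎

### Proof of Theorem 2

For (i), we have $\|u_0\|_{L^2}^2\lesssim A^2/\sqrt b$ and $\|u_0\|_{L^4}^4\lesssim A^4/\sqrt b$. Also

$$\int_{|x-x_0|>1}u_0'^2\lesssim A^2\sqrt b\,e^{-b}\le A^2/\sqrt b .$$

Hence $\|(u_0,0)\|_{R+1}\lesssim P^{1/2}+P^{1/4}$.

For (ii), let $d=b^{-1/2}$, assume $\varepsilon<\frac12$, and take $L,\eta$ from Lemma 5. We choose $\gamma_0$ large, then $d_0\le1/\gamma_0$ small, and finally $A_0$ small. If $d_0\le d\le1$, the data are small in $H^1\times L^2$, and the orbital stability theorem of [2] gives the claim.

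Let $d<d_0$ and $\gamma_0\le\gamma\le1/d$. The free wave $z=\frac A2(e^{-\xi^2/d^2}+e^{-\zeta^2/d^2})$ satisfies $|z|\le2|A|e^{\gamma\xi}$, because $\zeta\ge|\xi|$ when $\xi<0$. Take any backward triangle, and let $\mu(t)$ be the supremum of $e^{-\gamma\xi}|u|$ on its slice at time $t$. While $|u|\le1$, (8) gives $\mu(t)\le2|A|+C\gamma^{-1}\int_0^t\mu$. By Gronwall's inequality,

$$|u|\le C_L|A|e^{\gamma\xi}\qquad\text{for }\xi\le L/\gamma,\quad0\le t\le L\gamma. \tag{14}$$

Insert (14) and $U(\phi)\lesssim U(H)+u^2$ in (3). On $Q_\gamma$, with constants depending on $L$ and $R$,

$$\alpha\lesssim e^{-\gamma}+A^2/\gamma,\qquad \beta\lesssim1+A^2d^{-1}e^{-1/(\gamma d)^2}+A^2\gamma\lesssim1+A^2\gamma .$$

The middle term in the bound for $\beta$ is the Gaussian tail in $\beta(0,x_0-\xi)$. So $\gamma\alpha+\beta/\gamma\lesssim1/\gamma_0+A^2$, and Lemma 5 applies with $\sigma=1$. On each of these rays, $|\phi-1|\le\varepsilon$ where $\zeta\ge\gamma$. Where $\zeta\le\gamma$, (14) gives $|\phi-H|\le\varepsilon$.

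Next consider the points to the right of the last ray, $\gamma=1/d$. For $t\le\gamma$ they are covered by (14). For $t\ge\gamma$, Lemma 5 gives $\alpha(t,y)\le4d$ at the point $y$ of the ray. The total energy is $E\lesssim1+A^2/d$, so

$$\int_y^\infty\sqrt{2U}\,|\phi_x|\,dx\le2\sqrt{\alpha E}\lesssim(d+A^2)^{1/2}.$$

Since $\phi\to1$ as $x\to+\infty$, this gives $|\phi-1|\le\varepsilon$ for $x\ge y$.

Let $v_0$ be the velocity corresponding to $\gamma_0$. We have shown that, at each point of the sector $x-x_0\ge v_0t$, the field is within $\varepsilon$ of $1$ or of $H$. The sector $x-x_0\le-v_0t$ is symmetric.

Apply part (i) with some $v\in(v_0,1)$. After a time $t_2=t_2(\varepsilon,R)$, the interval $J_t$ and the two sectors cover the line. Moreover $H$ and $H_{X(t)}$ are within $\varepsilon$ of the vacuum in each sector. So $|\phi-H_{X(t)}|\le3\varepsilon$ everywhere. For $t\le t_2$, (8) and Gronwall's inequality give $\|u\|_{L^\infty}\lesssim|A|$. Replacing $\varepsilon$ by $\varepsilon/3$ finishes the proof. ∎

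### Proof of Theorem 3

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $d>0$ put

$$d_j=d^{\,4n+2-2j},\qquad f(\xi)=2\sum_{j=1}^{2n}(-1)^{j-1}\chi(\xi/d_j),\qquad g(x)=2f(-x).$$

Then $0\le f\le2$, $\operatorname{supp}f\subset[0,2d^2]$, and $f=1-(-1)^j$ on $[2d_j,d_{j+1}]$. In particular $\|g\|_{L^4}\lesssim d^{1/2}$, and Theorem 1 gives the claim at $x=\pm t/2$.

Take $x_0=0$, so that $z=f(-\zeta)-f(\xi)$ and $\phi=H$ for $\xi\le0$. Fix $1\le j\le2n-1$ and let

$$\gamma=\gamma_j=\frac{d}{d_j}=\frac1{d\,d_{j+1}}\ge d^{-3}.$$

For small $d$, the interval $[1/\gamma,L/\gamma]$ lies in $[2d_j,d_{j+1}]$.

Consider the strip $0\le\xi\le L/\gamma$, $0\le t\le L\gamma$. Where $\xi\ge2d_j$, the function $H+z$ is within $Ce^{-t}$ of the vacuum $(-1)^j$. So, while $|\omega|\le1$,

$$|G|\lesssim|\omega|+\mathbf 1_{\xi\le2d_j}+e^{-t},\qquad U(\phi)\lesssim\omega^2+\mathbf 1_{\xi\le2d_j}+e^{-t}.$$

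Let $\mu(t)$ be the supremum of $|\omega|$ across the strip. By (8),

$$\mu(t)\lesssim L\gamma d_j+\frac L\gamma+\frac L\gamma\int_0^t\mu .$$

Gronwall's inequality gives $\mu\le C_Ld$ for $t\le L\gamma$.

On $Q_\gamma$ we have $\beta(0,-\xi)\lesssim1+\int_\xi^\infty f'^2\lesssim1/d_{j+1}$. Hence (3) gives, with constants depending on $L$ and $n$,

$$\gamma\alpha\lesssim\gamma e^{-\gamma/2}+\gamma d_j+d^2,\qquad \frac\beta\gamma\lesssim\frac1{\gamma d_{j+1}}+\frac1\gamma+d^2 .$$

Both are $O(d)$, and $\phi=(-1)^j+O(d)$ on $Q_\gamma$. Lemma 5 proves the theorem with $v_j=(\gamma_j^2-1)/(\gamma_j^2+1)$. The count of sign changes includes the region $x>t$, where $\phi=H>0$. ∎

### Proof of Theorem 4

Take (2) with $x_0=0$ and $A^3=k\sqrt b$, where $k>0$ is small and fixed, and let $b\to\infty$. For $2\le p<3$ and every $R>0$, the modified norm tends to zero.

Uniformly in time, $\int(|z|+z^2)\,dx\to0$ and $\int|z|^3dx\lesssim k$. While $|\omega|\le1$, we have $G=z^3+O(|z|+z^2+|\omega|)$. So (8) and Gronwall's inequality give $|\omega|\lesssim kt+o(1)$ for $t\le1$.

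The function $z^3$ concentrates on the rays $x=\pm t$, with mass $c_0k$ per unit time on each, where $c_0=\frac18\sqrt{\pi/3}$. For $|x|<t$, these rays stay in the backward triangle of $(t,x)$ for the times $(t\pm x)/2$. Therefore

$$\phi(t,x)-H(x)=-\tfrac12c_0kt+O(kt^3)+o(1)\qquad(|x|<t\le1).$$

Fix a small $t_1$, and take $R=t_1/2$ and $v=\frac12$. For $|x|<t_1/4$, the difference $\phi(2t_1,x)-\phi(t_1,x)$ stays away from zero. Hence $\sup_{t_1\le t\le2t_1}\|\phi_t\|_{L^2(J_t)}$ does not tend to zero. ∎

## 4 Discussion

The results describe the shock-like regime of [1] for all time. The gradient energy of a sharp perturbation stays outside the cone $|x|<v(t-R)$, and the kink inside is almost undisturbed. Large energy alone does not produce pairs: by Theorem 2(ii), there are Gaussians of arbitrarily high energy that never create one.

Theorem 3 shows that the form of Theorem 1 is needed. Closeness to a single kink cannot hold on the whole line, and $\phi^2-H_X^2$ cannot be replaced by $\phi-H_X$, because fast pairs may appear near the light cone.

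Some questions remain open. We do not decide the exponents $3\le p<4$. For Gaussians of large amplitude, this is the range between $b\sim A^6$, where stability can fail, and $b\gg A^8$, where we prove it. The pairs in Theorem 3 come from a designed kick, and we have not proved that the displacement (2) creates permanent pairs. Our stability is orbital, so it does not exclude small oscillons or give convergence to the kink. The exponent $\theta$ has not been optimized.
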